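\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbJ}{\mathbb J}
\newcommand{\e}{\mathsf e}
\newcommand{\Wulff}{\mathscr W}
\newcommand{\calK}{\mathcal K}
\newcommand{\calV}{\mathcal V}
\newcommand{\sur}{\mathfrak s}
\newcommand{\bsat}{\beta_{\rm sat}}
\newcommand{\bhat}{\hat\beta_{\rm sat}}
\newcommand{\bc}{\beta_{\rm c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open problem}

\title[The Ising two-point function at the saturation point]{On the two-point function of the infinite-range Ising model at the saturation point}
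\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ising model on $\Z^d$ with couplings $J_x=\psi(x)\e^{-\rho(x)}$, where $\rho$ is a norm and $\psi$ is subexponential, at the last inverse temperature $\bsat(s)$ at which the inverse correlation length in direction $s$ equals $\rho(s)$. For all $\rho$ and $\psi$, we find the rate at which the Laplace transform of the two-point function diverges, and we derive an Ornstein--Zernike equation valid at $\bsat(s)$. When $\psi$ decays fast enough, we obtain in every dimension a necessary and sufficient condition for Ornstein--Zernike asymptotics at $\bsat(s)$. It holds along the axes of a symmetric model but can fail in other directions, which disproves a conjecture of Aoun and Khettabi. These asymptotics can even fail strictly between $\bsat(s)$ and $\bc$. For smooth norms with nondegenerate curvature and $\psi=\rho^{-\alpha}$, we determine the sharp asymptotics at $\bsat(s)$ for every $d$, $s$ and $\alpha$.
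\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Ising model on $\Z^d$ with couplings $J_x=\psi(x)\e^{-\rho(x)}$, where $\rho$ is a norm and $\psi$ is subexponential. Let $G_\beta$ be its two-point function and $\nu_\beta$ its inverse correlation length. A single edge already gives $\nu_\beta(s)\le\rho(s)$ in every direction $s$. Aoun, Ioffe, Ott and Velenik~\cite{AIOV} discovered that equality can hold up to a positive \emph{saturation point} $\bsat(s)$, for instance when $\psi$ is summable. For $\bsat(s)<\beta<\bc$, under an additional non-saturation assumption, Aoun, Ott and Velenik~\cite{AOV24} extended the finite-range theory of~\cite{CIV} and proved the \emph{Ornstein--Zernike} (OZ) asymptotics
\begin{equation}\label{eq:OZ}
G_\beta(x)\sim C|x|^{-\frac{d-1}2}\e^{-\nu_\beta(x)}.
\end{equation}
For $\beta<\bsat(s)$, they showed in~\cite{AOV23} that $G_\beta(x)\sim CJ_x$ if $\psi$ is a stretched exponential or $\psi=\rho^{-\alpha}$ with $\alpha>2d$.

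Neither argument reaches $\bsat(s)$, and the recent general OZ theorem of Liu and Slade~\cite{LS} excludes saturation. The only results on the Ising model at $\bsat(s)$ that we know of are due to Aoun and Khettabi~\cite{AK}. For the same two families of prefactors, they proved that the Laplace transform of $G_\beta$ is infinite at $\bsat(s)$ and, when $d=1$, that~\eqref{eq:OZ} holds there up to multiplicative constants. They conjectured that the latter extends to $\Z^d$ when $\psi$ decays fast enough, and asked for all the possible behaviours in terms of $d$ and $\rho$ \cite[Conjecture~3.6 and Open problem~3.7]{AK}.

We settle the conjecture, and we solve the problem for curved norms and power-law prefactors. The answer depends on the direction. After exponential tilting, $G_\beta$ behaves like the Green function of a random walk, whose drift need not point along $s$. If it does, and $\psi$ decays fast, then~\eqref{eq:OZ} holds. If it does not, the walk needs one giant step to reach its target, and~\eqref{eq:OZ} fails however fast $\psi$ decays. The same mechanism produces failures of~\eqref{eq:OZ} inside $(\bsat(s),\bc)$. Hence the non-saturation assumption of~\cite{AOV24}, conjectured there to hold on this whole interval (see also~\cite{DG}), cannot be removed.

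The proofs rest on one observation. Edges longer than $L$ have exponentially small total weight, but their \emph{tilted} weight is at least $\e^{-o(L)}$. This gives a small parameter in any dimension, with no high-temperature assumption. We use it in Aizenman's differential inequality~\cite{Aiz} and in a lace expansion that cuts walks at long edges only. The lace expansion goes back to~\cite{BS}, and to~\cite{Sakai} for the Ising model. Ours is closest in form to those of~\cite{HH,BHH}, and it is closed by the usual bootstrap argument~\cite{Slade}. Local estimates are then obtained by multiplying by powers of a coordinate, a device familiar from~\cite{CNW,Hara}. For related renewal theorems with heavy-tailed steps, see~\cite{Berger}.

\section{Models and notations}

\subsection{Interaction}
Let $d\ge1$ and let $|\cdot|$ be the Euclidean norm. We set $J_0=0$ and $J_x=\psi(x)\e^{-\rho(x)}$ for $x\ne0$, where $\psi>0$ and $\log\psi(x)=o(|x|)$. We assume that $J$ is even and invariant under rotations by $\pi/2$ in the coordinate planes. We call $J$ \emph{symmetric} if it is also invariant under coordinate reflections. Given $L\ge0$, a step $x$ is \emph{long} if $|x|>L$ and \emph{short} otherwise, and we split $J=J^{>}+J^{\le}$ accordingly.

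\subsection{Constants and transforms}
The letters $c,C$ denote positive constants that may change between occurrences. Before Section~\ref{sec:asymp}, they do not depend on $L$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $c\le f/g\le C$. We say that $x\to\infty$ \emph{along $s$} if $x\in\Z^d$ stays at bounded distance from the ray $\R_+s$. The indicator of the origin is $\delta$. For $f:\Z^d\to\R$ and $z,k\in\R^d$, let
\[
f^{(z)}(x)=f(x)\e^{z\cdot x},\qquad \|f\|_z=\sum_x|f^{(z)}(x)|,\qquad \hat f(z+ik)=\sum_xf^{(z)}(x)\e^{ik\cdot x}.
\]

\subsection{Ising model}
Let $G=G_\beta$ be the two-point function $x\mapsto\langle\sigma_0\sigma_x\rangle_\beta$ of the free state, the limit of the measures with weights $\exp(\beta\sum_{\{u,v\}\subset\Lambda}J_{u-v}\sigma_u\sigma_v)$. All our asymptotics concern $\beta<\bc$, where the boundary condition is irrelevant. By Griffiths' inequalities~\cite{FV}, correlations increase with the couplings, $G_\beta$ is left-continuous in $\beta$, and
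\begin{equation}\label{eq:GKS}
G(x+y)\ge G(x)G(y),\qquad G(x)\ge\tanh(\beta J_x).
\end{equation}
For any finite ferromagnetic pair interaction in zero field, write $g_{ij}=\langle\sigma_{x_i}\sigma_{x_j}\rangle$. Aizenman's tree bound~\cite{Aiz} and the Lebowitz inequality~\cite{Leb} state that
\begin{equation}\label{eq:U4}
-2\sum_y\prod_{i=1}^4\langle\sigma_y\sigma_{x_i}\rangle\le\langle\sigma_{x_1}\sigma_{x_2};\sigma_{x_3}\sigma_{x_4}\rangle-g_{13}g_{24}-g_{14}g_{23}\le0 .
\end{equation}
The covariance here is the derivative of $g_{12}$ in the coupling of the edge $\{x_3,x_4\}$.

\subsection{Random-walk representation}
We use a variant of the Brydges--Fr\"ohlich--Spencer representation~\cite{BFS} in which the walk shortens the spins it visits; a related process appears in~\cite{ST}. Assume that $G$ decays exponentially.

An \emph{environment} is a function $a:\Z^d\to[0,1]$ equal to $1$ outside a finite set. Let $\langle\cdot\rangle_a$ be the free state with couplings $\beta J_{u-v}a(u)a(v)$, and set
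\[
G_a(u,x)=a(u)a(x)\langle\sigma_u\sigma_x\rangle_a\le G(x-u).
\]
For $\tau\in[0,1]$, let $a^{u,\tau}$ be obtained from $a$ by multiplying $a(u)$ by $\tau$, and define
\begin{equation}\label{eq:p}
p_a(u,\tau)=a(u)^2\exp\Bigl(-\int_\tau^1\sum_v\beta J_{u-v}a(u)a(v)\langle\sigma_u\sigma_v\rangle_{a^{u,\tau'}}\,d\tau'\Bigr)\in[0,1].
\end{equation}
In finite volume, the exponential is the ratio of partition functions $Z(a^{u,\tau})/Z(a)$. The function $\tau\mapsto Z(a^{u,\tau})\,a^{u,\tau}(x)\langle\sigma_u\sigma_x\rangle_{a^{u,\tau}}$ vanishes at $0$. Integrating its derivative over $[0,1]$ and taking the infinite-volume limit gives
\begin{equation}\label{eq:step}
G_a(u,x)=\int_0^1p_a(u,\tau)\Bigl[\delta(x-u)+\sum_v\beta J_{v-u}G_{a^{u,\tau}}(v,x)\Bigr]d\tau .
\end{equation}

A \emph{walk} is a sequence $\gamma=(u_i,\tau_i)_{i=0}^n$ in $\Z^d\times[0,1]$, and sums over walks include integration over the $\tau_i$. Let $a_\gamma(v)=\prod_{i:u_i=v}\tau_i$, let $\gamma_{<i}$ be the part of $\gamma$ before index $i$, and set
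\[
w_a(\gamma)=\prod_{i=1}^n\beta J_{u_i-u_{i-1}}\prod_{i=0}^np_{a\,a_{\gamma_{<i}}}(u_i,\tau_i),\qquad w=w_{1}.
\]
Iterating~\eqref{eq:step} first gives $\sum_{\gamma:u\to x}w_a(\gamma)\le G_a(u,x)$. The successive remainders of the iteration therefore have sum at most $(G*\beta J*G)(x-u)<\infty$, so they tend to zero. Thus
\begin{equation}\label{eq:walk}
\sum_{\gamma:u\to x}w_a(\gamma)=G_a(u,x)\le G(x-u).
\end{equation}
The bound is uniform in $a$. We may therefore cut a walk at chosen steps and bound the pieces one at a time, starting with the last. For instance, for $f\ge0$,
\begin{equation}\label{eq:cut}
\sum_{\gamma:0\to x}w(\gamma)\prod_{i\ge1}\bigl(1+f(u_i-u_{i-1})\bigr)\le\sum_{k\ge0}\bigl(G*(\beta fJ*G)^{*k}\bigr)(x).
\end{equation}
All of this also applies to the model with couplings $J^\le$, whose quantities we denote by $G^\le$ and $p^\le_a$.

\subsection{Convex geometry}
Let $\Wulff=\{t:t\cdot x\le\rho(x)\text{ for all }x\}$. A vector $t\in\partial\Wulff$ is \emph{dual} to $s\in\mathbb S^{d-1}$ if $t\cdot s=\rho(s)$. Given $t\in\partial\Wulff$, take such an $s$, and lattice points $x_L$ at bounded distance from $Ls$ with $|x_L|>L+1$. Since $\psi$ is subexponential,
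\begin{equation}\label{eq:xL}
J^{(t)}(x)\ge\e^{-o(L)}\quad\text{if }|x-x_L|\le1,\qquad\text{whereas}\qquad\sum_xJ^>_x\le C\e^{-cL}.
\end{equation}

\subsection{Saturation transition}
For $\beta>0$, let $\calK_\beta=\{z:G_\beta^{(z)}\le1\}$. By~\eqref{eq:GKS}, this is a compact convex subset of $\Wulff$, and the rate of exponential decay of $G_\beta$ along $s$ is $\nu_\beta(s)=\max_{z\in\calK_\beta}z\cdot s$. Left-continuity gives $\calK_\beta=\bigcap_{\beta'<\beta}\calK_{\beta'}$. Write $\bbG_\beta=\hat G_\beta$ and $\bbJ=\hat J$, and define
\[
\bsat(s)=\sup\{\beta>0:\nu_\beta(s)=\rho(s)\},\qquad\bhat(z)=\sup\{\beta>0:\bbG_\beta(z)<\infty\},
\]
with $\sup\varnothing=0$. We shall use three simple facts. First, if $\beta>0$ and $\bbG_\beta(z)<\infty$, then $z\in\calK_\beta$ and $\bbJ(z)<\infty$, by~\eqref{eq:GKS}. Second, if $z\in\calK_\beta$, the invariances of $J$ give
\begin{equation}\label{eq:decay}
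G_\beta(x)\le\e^{-c_d|z||x|},
\end{equation}
where $c_d>0$ depends only on $d$. Third, if $0\ne z\in\calK_\beta$ and $0\le\lambda<1$, then $G_\beta^{(\lambda z)}\le G_\beta^{1-\lambda}$, so $\bbG_\beta$ is bounded near $\lambda z$.

\section{Main results and open problems}

The first two theorems hold for every $\rho$ and $\psi$.

\begin{theorem}\label{thm:laplace}
Let $t\in\partial\Wulff$ and $\beta>0$. Then $t\in\calK_\beta$ if and only if $\beta\le\bhat(t)$. Moreover, $\bhat(t)>0$ if and only if $\bbJ(t)<\infty$, and in that case $\bhat(t)<\bc$ and
\[
\bbG_\beta(t)\asymp\frac1{\bhat(t)-\beta}\qquad\text{for }\beta<\bhat(t).
\]
In particular, $\bsat(s)=\max\{\bhat(t):t\text{ dual to }s\}$. If $\bsat(s)>0$, then $\bbG_{\bsat(s)}(t)=\infty$ for every $t$ dual to $s$.
\end{theorem}

The formula for $\bsat(s)$ was conjectured in~\cite{AOV23} for random-cluster models, and proved there for the two families of prefactors mentioned in the introduction. The criterion $\bbJ(t)<\infty$ is from~\cite{AIOV,AOV23}, and the divergence at $\bhat(t)$ is from~\cite{AK}.

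\begin{theorem}\label{thm:equation}
Let $t\in\partial\Wulff$ and $0<\beta\le\bhat(t)$. For $L$ large enough and $D=\beta J^>$, there exist $\Pi:\Z^d\to\R$ and $r>0$ such that $\sum_x|\Pi(x)|\e^{t\cdot x+r|x|}<\infty$ and
\[
G_\beta=\Pi+\Pi*D*G_\beta .
\]
\end{theorem}

Thus all the slow decay of the tilted model is carried by the explicit kernel $D$. We now turn to pointwise asymptotics.

\begin{theorem}\label{thm:fast}
Suppose that $\psi(x)=O(|x|^{-\alpha})$ with $\alpha>d+2$. Let $t\in\partial\Wulff$ and $\beta=\bhat(t)$. There is a direction $\mu(t)$ with $t\cdot\mu(t)>0$ such that, for every $s$ with $t\cdot s>0$, the following holds as $x\to\infty$ along $s$.
\begin{enumerate}
\item If $s=\mu(t)$, then $G_\beta(x)\sim C|x|^{-\frac{d-1}2}\e^{-t\cdot x}$.
\item If $s\ne\mu(t)$, then $G_\beta(x)=O(|x|^{2-\alpha}\e^{-t\cdot x})$.
\item If $s\ne\mu(t)$, $\psi=\rho^{-\alpha}$ and $\rho(x)=t\cdot x$ near $s$, then $G_\beta(x)\sim C|x|^2J_x$.
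\end{enumerate}
\end{theorem}

Say that \emph{OZ decay holds} at $(\beta,s)$ if $G_\beta(x)\asymp|x|^{-(d-1)/2}\e^{-\nu_\beta(x)}$ along $s$.

\begin{corollary}\label{cor:conj}
Suppose that $\psi(x)=O(|x|^{-\alpha})$ with $\alpha>d+2$.
\begin{enumerate}
\item Let $t$ be dual to $s$ with $\bhat(t)=\bsat(s)$. OZ decay holds at $(\bsat(s),s)$ if and only if $s=\mu(t)$. If $J$ is symmetric, this is the case along the coordinate axes and the main diagonals.
\item If $d\ge2$ and $\rho=\|\cdot\|_1$, OZ decay fails at $(\bsat(s),s)$ for all but at most one $s$ in the open positive orthant.
\item If $d\ge2$, $\rho=\|\cdot\|_1$ and $J$ is symmetric, OZ decay also fails at some $(\beta,s)$ with $\bsat(s)<\beta<\bc$.
\end{enumerate}
\end{corollary}

For curved norms we can treat every power law, and the condition on the direction becomes geometric. Call $s$ \emph{stationary} if $\bsat(s')=\bsat(s)+o(|s'-s|)$ as $s'\to s$ in $\mathbb S^{d-1}$. When $d=1$, both directions are stationary.

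\begin{theorem}\label{thm:curved}
Let $\psi=\rho^{-\alpha}$, and suppose that $\rho$ is $C^3$ near $s$ with Hessian of rank $d-1$ at $s$. Then $\bsat(s)>0$ if and only if $\alpha>\frac{d+1}2$. In that case, as $x\to\infty$ along $s$,
\[
\e^{\rho(x)}G_{\bsat(s)}(x)\sim C\cdot
\begin{cases}
|x|^{\alpha-d-1}&\text{if }\alpha\le\frac{d+2}2,\\[2pt]
|x|^{1-\alpha}&\text{if }\alpha>\frac{d+2}2\text{ and $s$ is not stationary},\\[2pt]
|x|^{\alpha-d-1}&\text{if }\frac{d+2}2<\alpha<\frac{d+3}2\text{ and $s$ is stationary},\\[2pt]
|x|^{-\frac{d-1}2}/\log|x|&\text{if }\alpha=\frac{d+3}2\text{ and $s$ is stationary},\\[2pt]
|x|^{-\frac{d-1}2}&\text{if }\alpha>\frac{d+3}2\text{ and $s$ is stationary}.
\end{cases}
\]
In particular, OZ decay holds if and only if $s$ is stationary and $\alpha>\frac{d+3}2$.
\end{theorem}

All five cases occur, as the next lemma shows.

\begin{lemma}\label{lem:examples}
In the setting of Theorem~\ref{thm:curved}, let $d\ge2$ and $\alpha>\frac{d+2}2$. If $J$ is symmetric and $s$ is an axis or a main diagonal, then $s$ is stationary. If $\rho=M|\cdot|$ with $M$ large, some directions are not stationary.
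\end{lemma}

\subsection{What remains open}
Theorem~\ref{thm:equation} applies to every interaction, but we have not extracted the asymptotics in every case. We also do not address the low-temperature conjectures of~\cite{AK}.

\begin{openproblem}
Find the order of $G_{\bsat(s)}$ when $\rho$ is singular or degenerate at $s$, in the cases left open by Theorem~\ref{thm:fast}. An example is $\rho=\|\cdot\|_1$, $s=e_1$ and $\alpha\le d+2$.
\end{openproblem}

\subsection{Organisation of the paper}
Theorem~\ref{thm:laplace} is proved in Section~\ref{sec:diff} and Theorem~\ref{thm:equation} in Section~\ref{sec:lace}. The remaining statements are proved in Section~\ref{sec:asymp}.

\section{Differential inequalities}\label{sec:diff}

\begin{lemma}\label{lem:diff}
Let $0\le\beta<\beta'$.
\begin{enumerate}
\item If $(\beta'-\beta)\bbJ(z)\bbG_\beta(z)<1$, then $\bbG_{\beta'}(z)^{-1}\ge\bbG_\beta(z)^{-1}-(\beta'-\beta)\bbJ(z)$.
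\item Given $t\in\partial\Wulff$, there is $c>0$, independent of $\beta$ and $\beta'$, such that $\bbG_\beta(z)^{-1}-\bbG_{\beta'}(z)^{-1}\ge c(\beta'-\beta)$ whenever $|z-t|\le c$ and $\bbG_{\beta'}(z)<\infty$.
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
For $z$ near $t$ and $0\le\beta<\bhat(z)$, the lemma gives
\begin{equation}\label{eq:meanfield}
c\,(\bhat(z)-\beta)\le\bbG_\beta(z)^{-1}\le\bbJ(z)\,(\bhat(z)-\beta).
\end{equation}
Since $\bbG_0=1$, we get $\bhat(z)\le1/c$, and part (1) gives $\bhat(t)\ge1/\bbJ(t)$. Conversely, $\bhat(t)>0$ forces $\bbJ(t)<\infty$.

Suppose that $t\in\calK_{\beta'}$. Part (2) gives $\bbG_\beta(\lambda t)\le1/(c(\beta'-\beta))$ for $\beta<\beta'$ and $\lambda<1$ close to $1$. By Fatou's lemma, $\bbG_\beta(t)<\infty$, so $\beta'\le\bhat(t)$. Conversely, $t\in\calK_\beta$ for $\beta<\bhat(t)$, hence also for $\beta=\bhat(t)$. By~\eqref{eq:decay} and part (1) at $z=0$, the susceptibility is finite slightly beyond $\bhat(t)$, so $\bhat(t)<\bc$.

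Finally, $\nu_\beta(s)=\rho(s)$ exactly when $\calK_\beta$ contains a vector dual to $s$. Compactness gives the formula for $\bsat(s)$, and the last claim follows from~\eqref{eq:meanfield} and monotonicity in $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
In finite volume, the upper bound in~\eqref{eq:U4} gives the entrywise matrix inequality $\partial_\beta G\le GJG$. Comparison with the solution of $Y'=YJY$ yields
\[
G_{\beta'}\le\sum_{k\ge0}(\beta'-\beta)^k\,G_\beta*(J*G_\beta)^{*k},
\]
which proves (1).

For (2), note that $\bbG_{\beta'}(0)\le\chi$ for a constant $\chi$ depending only on $t$ and $d$, by~\eqref{eq:decay}. In the $\beta$-derivative every edge contributes a nonnegative amount, so we may keep only the long ones. The lower bound in~\eqref{eq:U4} then gives, in finite volume,
\[
\partial_\beta G(0,x)\ge(GJ^>G)(0,x)-\sum_yG(0,y)G(y,x)\sum_{u,v}J^>_{u-v}G(y,u)G(y,v).
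\]
The inner sum is at most $\chi\widehat{J^>}(0)$. Integrate in $\beta$, take the infinite-volume limit, and sum against $\e^{z\cdot x}$ to obtain
\begin{equation}\label{eq:cL}
\bbG_{\beta'}(z)-\bbG_\beta(z)\ge\bigl(\widehat{J^>}(z)-\chi\widehat{J^>}(0)\bigr)\int_\beta^{\beta'}\bbG_b(z)^2\,db .
\end{equation}
By~\eqref{eq:xL}, we can fix $L$ so that the bracket is bounded below by a positive constant for $z$ near $t$. The map $b\mapsto\bbG_b(z)$ is Lipschitz on $[0,\beta']$ by (1), and~\eqref{eq:cL} holds on every subinterval. This proves (2).
\end{proof}

\section{Expansion in the long edges}\label{sec:lace}

Fix $t\in\partial\Wulff$ and $0<\beta\le\bhat(t)$, so that $t\in\calK_\beta$ and $\bbJ(t)<\infty$. Set
\[
D=\beta J^>,\qquad U=\delta+D*G,\qquad S=\delta+\beta J^\le*G^\le .
\]
By~\eqref{eq:step}, $G^\le\le S$.

\begin{lemma}\label{lem:lace}
There are $c_1,\eta>0$ such that, for $L$ large, there exists $\Pi$ with $G=\Pi*U$ and the following property: if $|z-t|\le\eta$ and $\hat S(z)\le\e^{c_1L/8}$, then $\|\Pi-G^\le\|_z\le\e^{-c_1L/3}$. The function $\Pi$ has all the lattice symmetries of $J$.
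\end{lemma}

We postpone the proof to the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
We first bound $\hat S(t)$. Fix $\lambda_1<1$ with $(1-\lambda_1)|t|\le\min(\eta,c_1/10)$. Let $z=\lambda t$ with $\lambda\in[\lambda_1,1)$, and suppose that $\hat S(z)\le\e^{c_1L/8}$. Since $\widehat{G^\le}(z)\ge1$, the lemma gives $\hat\Pi(z)\ge\frac12\widehat{G^\le}(z)$. Also $\bbG_\beta(z)$ is finite and equals $\hat\Pi(z)(1+\hat D(z)\bbG_\beta(z))$, so $\hat\Pi(z)\hat D(z)<1$. Using $\bbJ(z)\le\bbJ(t)$ and~\eqref{eq:xL}, we get
\begin{equation}\label{eq:boot}
\hat S(z)\le C\,\widehat{G^\le}(z)\le\frac{C}{\hat D(z)}\le\e^{(1-\lambda)|t|L+o(L)}\le\e^{c_1L/9}.
\end{equation}
The map $\lambda\mapsto\hat S(\lambda t)$ is continuous on $[\lambda_1,1)$, and $\hat S(\lambda_1t)$ is bounded uniformly in $L$. Hence, for $L$ large, \eqref{eq:boot} holds on the whole interval. Letting $\lambda\uparrow1$ gives $\hat S(t)\le\e^{o(L)}$.

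Let $f=\min\{1,(2\beta\bbJ(t)\widehat{G^\le}(t))^{-1}\}$ and define $r$ by $\e^{rL}=1+f$. Then $\e^{-o(L)}\le r\le1/L$. Inequality~\eqref{eq:cut} for the couplings $J^\le$ gives
\begin{equation}\label{eq:short}
\sum_xG^\le(x)\e^{t\cdot x+r|x|}\le2\widehat{G^\le}(t)\le\e^{o(L)}.
\end{equation}
Thus $\hat S(z)\le\e^{o(L)}$ for $|z-t|\le r$. Apply the lemma at the points $t\pm re_i$ and then replace $r$ by $r/\sqrt d$. This yields
\begin{equation}\label{eq:error}
\sum_x|\Pi(x)-G^\le(x)|\e^{t\cdot x+r|x|}\le2d\,\e^{-c_1L/3},
\end{equation}
which together with~\eqref{eq:short} proves the theorem.
\end{proof}

Let $P=\Pi*D$, so that $U=\delta+P*U$. The kernel $P$ may change sign. The next lemma shows that it still behaves like an aperiodic step distribution.

\begin{lemma}\label{lem:P}
For $L$ large, there are $c_L>0$ and a neighbourhood $\calV$ of $t$ such that the following holds for $z\in\calV$ with $\bbJ(z)<\infty$.
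\begin{enumerate}
\item $\hat\Pi(z)\ge\frac12$. If $\sum_x|x|J^{(t)}(x)<\infty$, then $\sum_x(t\cdot x)P^{(t)}(x)>0$.
\item If $\hat P(z)\le1$, then $|\hat P(z+ik)|\le\hat P(z)-c_L|k|^2$ for $k\in[-\pi,\pi]^d$.
\item $\bbG_\beta(z)<\infty$ if and only if $\hat P(z)<1$. In that case $\hat U=1/(1-\hat P)$ on $z+i\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\calV=\{|z-t|<r/2\}$. By~\eqref{eq:short} and~\eqref{eq:error}, the absolute moments of order at most two are at most $\e^{o(L)}$ for $(G^\le)^{(z)}$, and at most $\e^{-cL}$ for $(\Pi-G^\le)^{(z)}$. In particular $\hat\Pi(z)\ge\frac12$. With $h=t\cdot x$,
\[
\sum hP^{(t)}=\hat\Pi(t)\sum hD^{(t)}+\hat D(t)\sum h\Pi^{(t)}.
\]
As $D$ and $G^\le$ are even, $\sum hD^{(t)}=\sum Dh\sinh h\ge\e^{-o(L)}$ and $\sum h\Pi^{(t)}\ge-\e^{-cL}$. This proves (1).

Next, $|\hat\Pi(z+ik)|^2=\sum_{x,x'}\Pi^{(z)}(x)\Pi^{(z)}(x')\cos(k\cdot(x-x'))$. Only the negative products can make this exceed $\hat\Pi(z)^2$, so the moment bounds give
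\[
|\hat\Pi(z+ik)|\le\hat\Pi(z)+\e^{-cL}|k|^2 .
\]
Pairing the terms at $x_L$ and $x_L+e_j$, where $|k_j|$ is maximal, gives $|\hat D(z+ik)|\le\hat D(z)-\e^{-o(L)}|k|^2$. Multiplying the two bounds proves (2), because $\hat D(z)\le2$.

If $\bbG_\beta(z)<\infty$, then $\hat U(z)(1-\hat P(z))=1$, so $\hat P(z)<1$. Conversely, if $\hat P(z)<1$, then (2) and Gelfand's spectral radius formula show that $\sum_nP^{*n}$ converges in $\|\cdot\|_z$. This applies in particular at $\lambda t$ for $\lambda<1$ close to $1$, where it identifies the sum with $U$. The sum does not depend on the tilt, and (3) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lace}]
\emph{Step 1: the vertex weights.} By~\eqref{eq:U4} and~\eqref{eq:decay}, lowering the coupling of one edge $\{v,v'\}$ changes the exponent in~\eqref{eq:p} by at most $CJ_{v-v'}(\e^{-c|u-v|}+\e^{-c|u-v'|})$. Summing over long edges and using Griffiths' inequality, we get
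\begin{equation}\label{eq:trunc}
\exp(-C\e^{-cL})\,p^\le_a\le p_a\le p^\le_a .
\end{equation}
Summing instead over the edges that touch $\{b<1\}$, for a second environment $b$, we get
\begin{equation}\label{eq:mix}
|p_{ab}(u,\tau)-p_a(u,\tau)|\le C\sum_{v:\,b(v)<1}\e^{-c|u-v|}.
\end{equation}
(This is trivial if $b(u)<1$.) Call a walk \emph{short} if all its steps are short. By~\eqref{eq:trunc}, in any environment the short walks from $u$ to $x$ have total weight at most $G^\le(x-u)$. Let $\Pi_0(x)$ be the total $w$-weight of the short walks from $0$ to $x$. The lower bound in~\eqref{eq:trunc} loses a fraction at most $C\e^{-cL}$ per vertex, so
\begin{equation}\label{eq:Pi0}
0\le G^\le-\Pi_0\le C\e^{-cL}\,G^\le*S .
\end{equation}

\emph{Step 2: the expansion.} Given a walk $\gamma$ and an index $k$, define $\pi_a(\gamma,k)$ like $w_a(\gamma)$, but with the vertex factors
\[
p_{a\,a_{\gamma_{<i}}}\ \text{ for }i<k,\qquad p_{a\,a_{\gamma_{<k}}}-p_{a_{\gamma_{<k}}}\ \text{ for }i=k,\qquad p_{a_{\gamma_{<i}}}\ \text{ for }i>k .
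\]
Telescoping gives $w_a(\gamma)-w(\gamma)=\sum_k\pi_a(\gamma,k)$. Call $(\gamma,k)$ a \emph{segment} if all steps after $u_k$ are short, and call $u_k$ its \emph{pivot}. For a walk $\gamma$ ending at $u'$, let
\begin{align*}
B_\gamma(x)&=\delta(x-u')+\sum_vD(v-u')G_{a_\gamma}(v,x)\\
&=U(x-u')+\sum_vD(v-u')\bigl[G_{a_\gamma}(v,x)-G(x-v)\bigr].
\end{align*}
Cutting walks at the first long step, or at the first long step after $u_k$, we obtain from~\eqref{eq:walk}
\[
G(x)=\sum_{\substack{\gamma\text{ short}\\\text{from }0}}w(\gamma)B_\gamma(x),\qquad G_a(v,x)-G(x-v)=\sum_{\substack{(\gamma,k)\text{ segment}\\\text{from }v}}\pi_a(\gamma,k)B_\gamma(x).
\]
We substitute the second identity into the first repeatedly. Define
\[
\Pi_N(x)=\sum w(\gamma_0)\prod_{i=1}^ND(y_i)\,\pi_{a_{\gamma_{i-1}}}(\gamma_i,k_i).
\]
Here $\gamma_0$ is a short walk from $0$, the $(\gamma_i,k_i)$ are segments, $y_i$ is the step from the end of $\gamma_{i-1}$ to the start of $\gamma_i$, and $\gamma_N$ ends at $x$. Let $\bar\Pi_N$ be the same sum with absolute values. Since $0\le G_a\le G$,
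\begin{equation}\label{eq:remainder}
\Bigl|G-\sum_{N=0}^M\Pi_N*U\Bigr|\le\bar\Pi_M*D*G .
\end{equation}
The bounds of the next step justify these rearrangements.

\emph{Step 3: the bound on $\bar\Pi_N$.} Fix $\lambda_0\in(0,\frac12]$ with $\lambda_0|t|$ smaller than the rate $c$ in~\eqref{eq:mix}. If $x_i$ is the pivot of $\gamma_i$, the difference factor there is at most
\[
C\sum_{v\in\gamma_{i-1}}\e^{-\lambda_0t\cdot(x_i-v)}.
\]
So, in $\|\bar\Pi_N\|_z$, we may mark one vertex of $\gamma_{i-1}$ and lower the tilt by $\lambda_0t$ on all steps from that vertex to $x_i$. Do this for $i=1,\dots,N$, and sum over the pieces from last to first. With $A=\delta+\beta J*G$, there are three kinds of pieces.
\begin{itemize}
\item Each long step $y_i$ has tilt $z-\lambda_0t$ and contributes $\hat D(z-\lambda_0t)$.
\item The part of $\gamma_i$ up to its pivot is bounded by $A$, or by $A*A$ if it contains the marked vertex. Each factor has tilt $z-\lambda_0t$ or $z-2\lambda_0t$.
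\item The part of $\gamma_i$ after its pivot, and likewise $\gamma_0$, is bounded by $S$, or by $S*S$ if it contains the marked vertex. Each factor has tilt $z$ or $z-\lambda_0t$.
\end{itemize}
For $\eta$ small and $|z-t|\le\eta$, we have $\hat D(z-\lambda_0t)\le C\e^{-cL}$. At the two lowered tilts, $\hat S\le\hat A\le C$, because $t\in\calK_\beta$. Therefore, for some $c_1>0$,
\[
\|\bar\Pi_N\|_z\le C\hat S(z)^2\bigl(C\e^{-c_1L}\hat S(z)^2\bigr)^N .
\]
At $z=\lambda t$ with $\lambda<1$ fixed and close to $1$, $\hat S(z)$ is bounded uniformly in $L$. Hence $\Pi=\sum_N\Pi_N$ converges for $L$ large, and~\eqref{eq:remainder} gives $G=\Pi*U$. The last display and~\eqref{eq:Pi0} give the estimate on $\Pi-G^\le$, after decreasing $c_1$ if necessary. The construction respects the symmetries of $J$.
\end{proof}

\section{Asymptotics at the saturation point}\label{sec:asymp}

\subsection{Preliminaries}
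Let $\psi(x)=O(|x|^{-\alpha})$ with $\alpha>0$, let $\beta=\bhat(t)>0$, and fix $L$ large. By Lemma~\ref{lem:P}(3), $\hat P(\lambda t)<1$ for $\lambda<1$ close to $1$. Since $\bbG_\beta(t)=\infty$, it follows that $\hat P(t)=1$. Given $s$ with $t\cdot s>0$, set
\begin{gather*}
\bar s=\frac s{t\cdot s},\qquad h=t\cdot x,\qquad y=x-h\bar s,\qquad\sur=\rho(x)-h\ge0,\\
z_n=\Bigl(1-\frac1n\Bigr)t,\qquad T_nx=\Bigl(\frac hn,\frac y{\sqrt n}\Bigr).
\end{gather*}
Since $\Pi^{(t)}$ decays exponentially and $\sur$ is Lipschitz, for $n$ large or infinite,
\begin{equation}\label{eq:env}
|P^{(z_n)}(x)|\le C(1+|x|)^{-\alpha}\e^{-c\sur(x)-\rho(x)/n}.
\end{equation}
In particular $|x|^i|P^{(z_n)}(x)|\le Cn^{i-\alpha}$ for $i\ge\alpha$.

We have $G=\Pi*U$ and $U^{(t)}\le1+\hat D(t)$. It is therefore enough to estimate $U^{(t)}(x)$ uniformly for $x=n\bar s+O(n^{1/3})$. The corresponding estimate for $G^{(t)}$ follows, with an extra factor $\hat\Pi(t)>0$.

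For a linear form $\ell$, differentiating $\hat U=1/(1-\hat P)$ gives
\begin{equation}\label{eq:moments}
\ell^jU=\sum_{r=1}^j\ \sum_{\substack{j_1+\dots+j_r=j\\j_1,\dots,j_r\ge1}}\binom j{j_1,\dots,j_r}\,U^{*(r+1)}*(\ell^{j_1}P)*\dots*(\ell^{j_r}P).
\end{equation}
We always choose a large $r_0$ and then $j>r_0(\alpha+2)$. Each term then either has $r\ge r_0$, or contains a \emph{large factor}, meaning one with $j_i>\alpha+2$.

For $\lambda\in\mathbb C$ and $\zeta$ in the complexification of $s^\perp$, let
\[
\Phi_N(\lambda,\zeta)=1-\sum_xP^{(t)}(x)\e^{E_N},\qquad E_N=-\frac{\lambda h}N+\frac{\zeta\cdot y}{\sqrt N}.
\]
Suppose that $(\lambda,\zeta)$ is bounded and $\Re E_N\le\eps\sur$, with $\eps$ small. This holds for large $N$ if $\Re\lambda\ge0$ and $\zeta$ is imaginary. Then, for $\theta'\in[\frac12,1]$,
\begin{equation}\label{eq:taylor}
\Bigl|1+\frac{\zeta\cdot y}{\sqrt N}-\e^{E_N}\Bigr|\le C\e^{\eps\sur}\Bigl(\frac{|h|+|y|^2}N\Bigr)^{\theta'}.
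\end{equation}
If $\sum_x|P^{(t)}|(|h|+|y|^2)\e^{\eps\sur}<\infty$, dominated convergence gives, uniformly in such $(\lambda,\zeta)$,
\begin{equation}\label{eq:finitevar}
\Phi_N(\lambda,\zeta)=-\frac{m\cdot\zeta}{\sqrt N}+\frac\kappa N\bigl(\lambda-q(\zeta)\bigr)+o\Bigl(\frac1N\Bigr),
\end{equation}
where $m=\sum yP^{(t)}$, $\kappa=\sum hP^{(t)}$ and $q(\zeta)=\frac1{2\kappa}\sum(\zeta\cdot y)^2P^{(t)}$. By Lemma~\ref{lem:P}, $\kappa>0$ and $q$ is positive definite on $s^\perp$.

Given $\theta>0$, let $\phi(N)$ be $N^{-\theta}$ if $\theta<1$, $N^{-1}\log N$ if $\theta=1$, and $N^{-1}$ if $\theta>1$. The following local limit lemma is proved in Section~\ref{sec:local}.

\begin{lemma}\label{lem:local}
Suppose that the following holds for some $\theta>0$.
\begin{enumerate}
\item Uniformly on bounded subsets of $\{\Re\lambda\ge0\}\times s^\perp$,
\[
\Phi_N(\lambda,i\xi)/\phi(N)\longrightarrow\Psi(\lambda,\xi)=\kappa(\lambda+q(\xi))^{\theta\wedge1}-im_0\cdot\xi,
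\]
where $\kappa>0$, $q$ is a positive definite quadratic form, $m_0\in t^\perp$, and $m_0=0$ unless $\theta=\frac12$.
\item $\|h^iP\|_{z_n}=O(n^i\phi(n))$ for every $i\ge1$.
\item For every $i>\alpha+2$, there is a uniformly continuous $f_i$ such that, uniformly in $x$,
\[
n^{\frac{d+1}2-i}\phi(n)^{-1}(h^iP)^{(z_n)}(x)=f_i(T_nx)+o(1).
\]
\end{enumerate}
Then $U^{(t)}(x)\sim Cn^{-\frac{d+1}2}/\phi(n)$ as $n\to\infty$ and $T_nx\to(1,0)$.
\end{lemma}

\subsection{Rapidly decaying prefactors}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
As $\alpha>d+2$, we have $\bbJ(t)<\infty$, and $P^{(t)}$ has a finite second moment. Let $v=\sum xP^{(t)}(x)$ and $\mu(t)=v/|v|$. Lemma~\ref{lem:P}(1) gives $t\cdot v>0$.

(1) If $s=\mu(t)$, then $m=0$ in~\eqref{eq:finitevar}. Lemma~\ref{lem:local} applies with $\theta=2$. Indeed, its last two hypotheses follow from~\eqref{eq:env}, with $f_i=0$ because $\alpha>\frac{d+3}2$.

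(2) Choose $\ell$ with $\ell(v)=0$ and $\ell(\bar s)=1$. Since $1-\hat P(z_n)\sim t\cdot v/n$, Lemma~\ref{lem:P} gives
\[
\|U\|_{z_n}\le Cn,\qquad|\hat U(z_n+ik)|\le\frac C{n^{-1}+|k|^2}\quad(k\in[-\pi,\pi]^d).
\]
From~\eqref{eq:env} and $\ell(v)=0$, we get
\[
\|\ell^iP\|_{z_n}\le Cn^{(i-2)^+},\qquad|\widehat{\ell P}(z_n+ik)|\le C(n^{-1}+|k|).
\]
Hence $|\hat U\,\widehat{\ell^iP}|\le Cn^{i-1/2}$ on $z_n+i\R^d$ for every $i\ge1$.

Tilt~\eqref{eq:moments} by $z_n$. By Fourier inversion, the terms with $r\ge r_0$ are $O(n^{j+1-r_0/2})$, which is $o(n^{j+2-\alpha})$ if $r_0>2\alpha$. In any other term, bound one large factor in the supremum norm and all remaining factors in $\ell^1$. The result is $O(n^{j+2-\alpha})$, and it is $o(n^{j+2-\alpha})$ unless all the remaining $j_i$ equal $1$. Since $\ell(x)\sim n$, this proves (2).

(3) Now $\bar s$ is interior to the convex cone $\mathcal C=\{\sur=0\}$. Rescale space by $1/n$. We have $n^{-1}\hat U(z_n+ik/n)\to(t\cdot v-ik\cdot v)^{-1}$. So the positive measures $n^{-1}U^{(z_n)}$ converge weakly to the image of $\e^{-u\,t\cdot v}\mathbf 1_{u>0}\,du$ under $u\mapsto uv$. For a large factor, $n^{\alpha-i}(\ell^iP)^{(z_n)}(x)$ is bounded, and when $x/n\to X\notin\partial\mathcal C$ it converges to
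\[
\beta\hat\Pi(t)\,\ell(X)^i(t\cdot X)^{-\alpha}\e^{-t\cdot X}\mathbf 1_{\mathcal C}(X).
\]
The half-line $\bar s-\R_+v$ meets $\partial\mathcal C$ at a single point $\bar s-u_*v$, which is nonzero, so we may pass to the limit in each remaining term of~\eqref{eq:moments}. The signed measures $(\ell P)^{(z_n)}$ are bounded, concentrate at the origin, and have total mass tending to $\ell(v)=0$. Hence only the term $r=1$ survives, and
\[
U^{(t)}(x)\sim\beta\hat\Pi(t)\,n^{2-\alpha}\int_0^{u_*}u\,(1-u\,t\cdot v)^{-\alpha}\,du .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
(1) The criterion follows from Theorem~\ref{thm:fast}, since $\nu_\beta(s)=t\cdot s$ and $\alpha-2>\frac{d-1}2$. Let $J$ be symmetric and let $s$ be an axis or a main diagonal. The lattice symmetries that fix $s$ have no other common fixed line. Averaging over them, we can choose the dual vector $t\in\calK_{\bsat(s)}$ parallel to $s$. Then $\mu(t)$ is fixed by these symmetries, so $\mu(t)=s$.

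(2) All these directions have the same unique dual vector $t=(1,\dots,1)$, and at most one of them equals $\mu(t)$.

(3) Take $t=e_1+\frac12e_2$, $\beta=\bhat(t)<\bc$ and $\mu=\mu(t)$. Since $G(ne_1+e_2)=G(ne_1-e_2)$, Theorem~\ref{thm:fast}(1) rules out $\mu=e_1$. Let $s$ be the direction of $e_1+\mu$, which differs from both $e_1$ and $\mu$. We have $\nu_\beta(x)\ge t\cdot x$ for all $x$, with equality at $e_1$ and at $\mu$. By convexity, $\nu_\beta(s)=t\cdot s$. This is smaller than $\rho(s)$ because $s\ne e_1$, so $\beta>\bsat(s)$. OZ decay fails at $(\beta,s)$ by Theorem~\ref{thm:fast}(2).
\end{proof}

\subsection{Curved norms}
Assume the hypotheses of Theorem~\ref{thm:curved}. The only vector dual to $s$ is $t=\nabla\rho(s)$, so $\bsat(s)=\bhat(t)$. Let $\theta=\alpha-\frac{d+1}2$, and let $Q$ be the Hessian of $\rho$ at $\bar s$, which is positive definite on $t^\perp$. In a narrow cone $\{|y|\le ch\}$,
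\begin{equation}\label{eq:sur}
\sur=\frac{y\cdot Qy}{2h}+O\Bigl(\frac{|y|^3}{h^2}\Bigr),\qquad|\nabla\sur|=O\Bigl(\frac{|y|}h\Bigr).
\end{equation}
Outside this cone, $\sur\ge c|x|$ by convexity. Comparison with a Gaussian integral gives, for $p\ge0$ and $R\ge1$,
\begin{equation}\label{eq:shell}
\sum_{R\le|x|<2R}|x|^{-\alpha}|y|^p\e^{-c\sur(x)}\le CR^{p/2-\theta},
\end{equation}
with a matching lower bound for $p=0$ and $R$ large. So $\bbJ(t)<\infty$ if and only if $\theta>0$, which we now assume.

Let $\mathcal R=\{(\lambda,\zeta):|\Re\zeta|^2\le c_0\Re\lambda\}$. We have $|y|^2\le C\sur\rho$ and $h=\rho-\sur$. Hence, given a small $\eps>0$, we can choose $c_0>0$ such that, on bounded subsets of $\mathcal R$ and for $N$ large,
\begin{equation}\label{eq:region}
\Re E_N\le\eps\sur-\frac{\rho\,\Re\lambda}{2N}.
\end{equation}

\begin{lemma}\label{lem:expansion}
There are $m\in t^\perp$, $\kappa>0$ and a positive definite quadratic form $q$ on $s^\perp$ such that, uniformly on bounded subsets of $\mathcal R$,
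\[
\Phi_N(\lambda,\zeta)=-\frac{m\cdot\zeta}{\sqrt N}+\phi(N)\bigl[\kappa(\lambda-q(\zeta))^{\theta\wedge1}+o(1)\bigr].
\]
\end{lemma}

\begin{lemma}\label{lem:stationary}
If $\theta>\frac12$, then $s$ is stationary if and only if $m=0$.
\end{lemma}

We prove the theorem before these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
Along $s$ we have $\sur(x)\to0$, so it suffices to estimate $G^{(t)}$, and hence $U^{(t)}$. Let $z=z_n-\zeta_0/\sqrt n$, where $\zeta_0\in s^\perp$ is real and $|\zeta_0|^2\le c_0$. By~\eqref{eq:env}, \eqref{eq:shell} and~\eqref{eq:region},
\begin{equation}\label{eq:l1}
\|h^iP\|_z\le Cn^i\phi(n)\qquad(i\ge1).
\end{equation}
When $T_nx\to(H,Y)$ with $H>0$, \eqref{eq:sur} and dominated convergence in $\Pi*D$ give $n^\alpha P^{(t)}(x)\to\beta\hat\Pi(t)H^{-\alpha}\e^{-Y\cdot QY/2H}$. Combined with~\eqref{eq:env} and~\eqref{eq:region}, this shows that, for $i>\alpha$ and uniformly in $x$,
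\begin{equation}\label{eq:profile}
\begin{gathered}
n^{\alpha-i}(h^iP)^{(z)}(x)=F_i(T_nx)+o(1),\\
F_i(H,Y)=\beta\hat\Pi(t)\,H^{i-\alpha}\,\e^{-H-\zeta_0\cdot Y-Y\cdot QY/2H}\,\mathbf 1_{H>0}.
\end{gathered}
\end{equation}
The function $F_i$ is continuous and vanishes at infinity.

\emph{Case 1: $\theta\le\frac12$ or $m=0$.} Take $\zeta_0=0$. Lemma~\ref{lem:expansion}, \eqref{eq:l1} and~\eqref{eq:profile} give the three hypotheses of Lemma~\ref{lem:local}, with $f_i=F_i$ if $\theta<1$ and $f_i=0$ otherwise. Hence $U^{(t)}(x)\sim Cn^{-(d+1)/2}/\phi(n)$. By Lemma~\ref{lem:stationary}, this gives all lines of the theorem except the second.

\emph{Case 2: $\theta>\frac12$ and $m\ne0$.} Choose $\zeta_0$ with $b=m\cdot\zeta_0>0$. By Lemma~\ref{lem:expansion}, for real $\omega$ and $\xi\in s^\perp$,
\[
\sqrt n\,\Phi_n(1+i\omega,-\zeta_0+i\xi)\longrightarrow b-im\cdot\xi .
\]
By Lemma~\ref{lem:P}(3), $\|U\|_z\le C\sqrt n$. Moreover, the image of $n^{-1}(U*U)^{(z)}$ under $T_n$ converges weakly to the image of $u\e^{-bu}\mathbf 1_{u>0}\,du$ under $u\mapsto(0,um)$.

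Tilt~\eqref{eq:moments} by $z$, with $\ell=h$. Since $\sqrt n\,\phi(n)\le Cn^{-\eta}$ for some $\eta>0$, \eqref{eq:l1} shows that the terms with $r\ge r_0$ are $O(n^{j+1/2-\eta r_0})$. By~\eqref{eq:profile}, the terms with $2\le r<r_0$ are $O(n^{j+1-\alpha-\eta})$. If $\eta r_0>\alpha$, the term $r=1$ dominates, and
\[
n^{\alpha-j-1}(h^jU)^{(z)}(x)\longrightarrow\int_0^\infty F_j(1,-um)\,u\e^{-bu}\,du=\frac{\beta\hat\Pi(t)\,\e^{-1}}{m\cdot Qm}.
\]
Thus $G^{(t)}(x)\sim\beta\hat\Pi(t)^2(m\cdot Qm)^{-1}n^{1-\alpha}$, which is the second line.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
For $\theta>1$ this is~\eqref{eq:finitevar}, by~\eqref{eq:shell}. Let $\theta\le1$, so that $1/N=o(\phi(N))$. We have $\hat P=\hat\Pi\hat D$, with $\hat\Pi$ analytic near $t$ and $\hat\Pi(t)>0$. It is therefore enough to prove an expansion of the stated form for $\sum_xD^{(t)}(x)(1-\e^{E_N})$.

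Let $[x]$ be the lattice point nearest to $x\in\R^d$. The average of $\e^{E_N}$ over a unit cell is its value at the centre times $1+O(1/N)$. So, up to $O(1/N)$, the sum equals $\int D^{(t)}([x])(1-\e^{E_N})\,dx$. By~\eqref{eq:sur},
\[
D^{(t)}([x])=\beta h^{-\alpha}\e^{-y\cdot Qy/2h}\mathbf 1_{h\ge1}+R(x),\qquad|R(x)|\le C(1+|x|)^{-\alpha-\frac12}\e^{-c\sur(x)}.
\]
Take $\theta'=\frac12$ if $\theta<\frac12$, and $\theta'=\min(1,\theta+\frac14)$ otherwise. Then $\theta'<\theta+\frac12$ and $N^{-\theta'}=o(\phi(N))$. By~\eqref{eq:taylor} and the integral version of~\eqref{eq:shell},
\[
\int R\,(1-\e^{E_N})\,dx=-\frac\zeta{\sqrt N}\cdot\int yR\,dx+O(N^{-\theta'}),
\]
where both integrals converge absolutely.

In the main term, integrate over $y$ first. Let $q(\zeta)=\frac12\zeta\cdot Q^{-1}\zeta$, viewing $\zeta$ as a linear form on $t^\perp$, and let $\Lambda=\lambda-q(\zeta)$. For $c_0$ small, $\Re\Lambda\ge0$. The result is a positive constant times
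\[
\int_1^\infty h^{-1-\theta}(1-\e^{-h\Lambda/N})\,dh=O(1/N)+
\begin{cases}
\theta^{-1}\Gamma(1-\theta)(\Lambda/N)^\theta&\text{if }\theta<1,\\
\Lambda N^{-1}\log N&\text{if }\theta=1,
\end{cases}
\]
uniformly for bounded $\Lambda$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stationary}]
We may assume $d\ge2$. For $s'$ near $s$, let $t'=\nabla\rho(s')$, so that $\bsat(s')=\bhat(t')$. Write $t'=(1-\lambda')t+\zeta$ with $\zeta\in s^\perp$. Since $Q$ is nondegenerate, $\zeta$ ranges over a neighbourhood of $0$, with $|\zeta|\asymp|s'-s|$ and $0\le\lambda'\le C|\zeta|^2$. Let $N=|\zeta|^{-2}$ and $z=(1-K/N)t'$, where $K$ is a large constant. Note that $\phi(N)=o(|\zeta|)$.

Suppose that $m\cdot\zeta\le0$. Lemma~\ref{lem:expansion} gives $1-\hat P(z)\asymp|m\cdot\zeta|+\phi(N)$. Then Lemma~\ref{lem:P} and~\eqref{eq:meanfield} give
\begin{equation}\label{eq:gain}
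\bhat(z)-\bsat(s)\asymp\bbG_\beta(z)^{-1}\asymp|m\cdot\zeta|+\phi(N).
\end{equation}
Here $\bbJ(z)\le\bbJ(t')\le C$, because~\eqref{eq:shell} holds uniformly for $s'$ near $s$. For the same reason,
\[
\Delta:=\sum_xJ_x(\e^{t'\cdot x}-\e^{z\cdot x})^+\le C\sum_xJ^{(t')}(x)\min\Bigl(1,\frac{|x|}N\Bigr)\le C\phi(N).
\]
Apply~\eqref{eq:cut} at $\beta'<\bhat(z)$ with $f(x)=(\e^{(t'-z)\cdot x}-1)^+$. It shows that $\bbG_{\beta'}(t')<\infty$ as soon as $\beta'\Delta\,\bbG_{\beta'}(z)<1$. Together with~\eqref{eq:meanfield} and $\bbG_{\beta'}(z)\le\bbG_{\beta'}(t')$, this gives
\[
0\le\bhat(z)-\bsat(s')\le C\phi(N).
\]
If $m=0$, we conclude from~\eqref{eq:gain} that $\bsat(s')-\bsat(s)=o(|\zeta|)$. If $m\ne0$, we conclude that $\bsat(s')-\bsat(s)\ge c|\zeta|$ when $\zeta\to0$ along a ray on which $m\cdot\zeta<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
For $\theta>\frac12$, the vector $m$ is determined by the expansion in Lemma~\ref{lem:expansion}. It is therefore fixed by the symmetries of $J$ that fix $s$. For an axis or a main diagonal, this forces $m=0$.

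For the second claim, rescale $\beta$ so that $J_x=|x|^{-\alpha}\e^{-M|x|}$. Lemma~\ref{lem:diff}(1) and~\eqref{eq:cL} with $L=0$ give
\[
\bbJ(Ms)-\chi\bbJ(0)\le1/\bsat(s)\le\bbJ(Ms).
\]
As $M\to\infty$, $\chi$ stays bounded by~\eqref{eq:decay}, $\bbJ(0)\to0$, and $\bbJ(Ms)$ tends to the sum of $|x|^{-\alpha}$ over the nonzero lattice points of $\R_+s$. This limit is different for an axis and for a diagonal. So, for $M$ large, $\bsat$ is not constant on the sphere, and it cannot have zero derivative everywhere.
\end{proof}

\subsection{The local limit lemma}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
\emph{Step 1: the weak limit.} Let $\mathfrak n_H$ be the Gaussian density on $t^\perp$ with characteristic function $\e^{-Hq(\xi)}$. For $\theta<1$, let $\varsigma_u$ be the stable density on $\R_+$ with Laplace transform $\e^{-u\kappa\lambda^\theta}$. For $H>0$, set
\[
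g(H,Y)=\kappa^{-1}\mathfrak n_H(Y)\ \text{ if }\theta\ge1,\qquad g(H,Y)=\int_0^\infty\varsigma_u(H)\,\mathfrak n_H(Y-um_0)\,du\ \text{ if }\theta<1.
\]
This function is positive and continuous. Indeed, $\int_0^\infty\varsigma_u(H)\,du=H^{\theta-1}/(\kappa\Gamma(\theta))$, and for $\theta=\frac12$ the density $\varsigma_u$ is explicit. Writing $1/\Psi=\int_0^\infty\e^{-u\Psi}du$, we see that
\[
1/\Psi(\lambda,\xi)=\int\e^{-\lambda H+i\xi\cdot Y}g(H,Y)\,dH\,dY .
\]
By hypothesis (1) and L\'evy's continuity theorem, the image of the positive measure $\phi(n)U^{(z_n)}$ under $T_n$ converges weakly to $\e^{-H}g\,dH\,dY$. In particular its total mass is bounded.

\emph{Step 2: a Fourier bound.} Write $k\in[-\pi,\pi]^d$ as $k=-\omega t+\xi$ with $\xi\in s^\perp$, and let $\eta=\frac12(\theta\wedge1)$. We claim that
\begin{equation}\label{eq:infrared}
\phi(n)\,|\hat U(z_n+ik)|\le C(1+n|\omega|+n|\xi|^2)^{-\eta}.
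\end{equation}
For $k$ bounded away from $0$, this follows from Lemma~\ref{lem:P}(2). For small $k$, let $N=(|n^{-1}+i\omega|+|\xi|^2)^{-1}\le n$. The function $\Psi$ has no zero on the compact set $\{|\lambda|+|\xi|^2=1,\ \Re\lambda\ge0\}$. Hypothesis (1) therefore gives $|1-\hat P(z_n+ik)|\ge c\phi(N)\ge c\phi(n)(n/N)^\eta$, which is~\eqref{eq:infrared}.

\emph{Step 3: equicontinuity.} Call a sequence of functions $V_n$ on $\Z^d$ \emph{regular} if
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\ n^{\frac{d+1}2}\sup\bigl\{|V_n(x)-V_n(x')|:|T_n(x-x')|\le\eps\bigr\}=0 .
\]
Regularity is preserved by finite sums and by convolution with sequences bounded in $\ell^1$. Let $V_n=n^{-j}\phi(n)(h^jU)^{(z_n)}$. By~\eqref{eq:moments}, $V_n$ is a linear combination of convolutions of $r+1$ copies of $\phi(n)U^{(z_n)}$ with the $r$ functions $n^{-j_i}\phi(n)^{-1}(h^{j_i}P)^{(z_n)}$. All of these are bounded in $\ell^1$, by Step 1 and hypothesis (2).

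A term with a large factor is regular by hypothesis (3). A term with $r\ge r_0$ has Fourier transform at most $C(1+n|\omega|+n|\xi|^2)^{-\eta r_0}$ in modulus, by~\eqref{eq:infrared}. If $|T_n(x-x')|\le\eps$, then $|k\cdot(x-x')|\le\eps(n|\omega|+\sqrt n|\xi|)$. So Fourier inversion shows that such a term is regular once $\eta r_0>\frac{d+3}2$. Hence $V_n$ is regular.

\emph{Step 4: conclusion.} By Step 1, the image of $V_n$ under $T_n$ converges vaguely to $H^j\e^{-H}g\,dH\,dY$. The points of $T_n\Z^d$ have density proportional to $n^{(d+1)/2}$. Test against a continuous function supported in a small ball around $(1,0)$, and use regularity. This gives $n^{(d+1)/2}V_n(x)\to C\e^{-1}g(1,0)>0$ when $T_nx\to(1,0)$. Since $V_n(x)\sim\e^{-1}\phi(n)U^{(t)}(x)$ at such points, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II. \emph{Comm. Math. Phys.} 86 (1982), 1--48.

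\bibitem{AIOV} Y.~Aoun, D.~Ioffe, S.~Ott and Y.~Velenik. Non-analyticity of the correlation length in systems with exponentially decaying interactions. \emph{Comm. Math. Phys.} 386 (2021), 433--467.

\bibitem{AK} Y.~Aoun and K.~Khettabi. On the two-point function of the Ising model with infinite range-interactions. arXiv:2302.13044, 2023.

\bibitem{AOV23} Y.~Aoun, S.~Ott and Y.~Velenik. On the two-point function of the Potts model in the saturation regime. \emph{Comm. Math. Phys.} 399 (2023). arXiv:2207.02193.

\bibitem{AOV24} Y.~Aoun, S.~Ott and Y.~Velenik. Ornstein--Zernike behavior for Ising models with infinite-range interactions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024), 167--207.

\bibitem{Berger} Q.~Berger. Strong renewal theorems and local large deviations for multivariate random walks and renewals. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{BFS} D.~Brydges, J.~Fr\"ohlich and T.~Spencer. The random walk representation of classical spin systems and correlation inequalities. \emph{Comm. Math. Phys.} 83 (1982), 123--150.

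\bibitem{BHH} D.~Brydges, T.~Helmuth and M.~Holmes. The continuous-time lace expansion. \emph{Comm. Pure Appl. Math.} 74 (2021). arXiv:1905.09605.

\bibitem{BS} D.~Brydges and T.~Spencer. Self-avoiding walk in 5 or more dimensions. \emph{Comm. Math. Phys.} 97 (1985), 125--148.

\bibitem{CIV} M.~Campanino, D.~Ioffe and Y.~Velenik. Ornstein--Zernike theory for finite range Ising models above $T_c$. \emph{Probab. Theory Related Fields} 125 (2003), 305--349.

\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.} 26 (1973), 255--302.

\bibitem{DG} L.~D'Alimonte and L.~Gassmann. Analyticity of the correlation length in subcritical FK-percolation and Potts models. arXiv:2610.23843, 2026.

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem{Hara} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.} 36 (2008), 530--593.

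\bibitem{HH} R.~van der Hofstad and M.~Holmes. An expansion for self-interacting random walks. \emph{Braz. J. Probab. Stat.} 26 (2012), 1--55.

\bibitem{Leb} J.~L.~Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35 (1974), 87--92.

\bibitem{LS} Y.~Liu and G.~Slade. Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation. arXiv:2605.15545, 2026.

\bibitem{ST} C.~Sabot and P.~Tarr\`es. Inverting Ray--Knight identity. \emph{Probab. Theory Related Fields} 165 (2016), 559--580.

\bibitem{Sakai} A.~Sakai. Lace expansion for the Ising model. \emph{Comm. Math. Phys.} 272 (2007), 283--344.

\bibitem{Slade} G.~Slade. \emph{The Lace Expansion and its Applications}. Lecture Notes in Mathematics 1879, Springer, 2006.

\end{thebibliography}

\end{document}
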